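\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}

\DeclareMathOperator{\Sn}{Sn}
\DeclareMathOperator{\Cs}{Cs}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title[Bacciotti's family in arbitrary degree]
{Bifurcation diagram and number of limit cycles\\ for Bacciotti's family in arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 34C07; Secondary 34C23, 34C37}
\keywords{Planar polynomial system, limit cycle, uniqueness, hyperbolicity, polycycle}

\begin{abstract}
We study the systems $\dot x=y^3-x^{2k+1}$, $\dot y=-x+my^{2s+1}$, which reduce to Bacciotti's quintic family when $(k,s)=(1,2)$. For $s=2k$ and every $k\ge1$ we prove that there is at most one limit cycle and that it is hyperbolic, and we obtain the complete bifurcation diagram. The result extends to families in which $y^3$ and $x$ are replaced by other odd powers. We also show that uniqueness is false for general $(k,s)$. Up to an additive constant in the threshold, it fails when $0<2k-s<\frac12\log k$ and holds when $2k-s>\frac12\log k$. It holds for all but finitely many pairs with $s>2k$.
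\end{abstract}

\maketitle

\section{Introduction and main results}

The study of the system
\begin{equation}\label{bac}
\dot x=y^3-x^3,\qquad \dot y=-x+my^5,\qquad m\in\mathbb R,
\end{equation}
goes back to a question of Bacciotti from 1985. Galeotti and Gori \cite{GG} showed that it has at most one limit cycle. Garc\'{\i}a-Salda\~na, Gasull and Giacomini \cite[Thm.~1.1]{GGG} proved that this cycle is hyperbolic and unstable, that it requires $0.547<m<0.6$, and that a polycycle occurs for finitely many values of $m$. Caubergh \cite{Cau} then completed the diagram: the polycycle occurs for a single value $m^*$, and the limit cycle exists exactly for $m^*<m<3/5$.

System \eqref{bac} belongs to the family
\begin{equation}\label{ks}
\dot x=y^3-x^{2k+1},\qquad \dot y=-x+my^{2s+1},\qquad k,s\ge1,
\end{equation}
already considered in \cite{GG}. Its behavior near the origin is understood. The delicate case is $s=2k$, where the stability changes at $m=\prod_{j=1}^k(2j+1)/(4j+1)$, see \cite{GGG}. The center-focus problem at that value was solved by Zhuang and Liu \cite{ZL}, also with $y^3$ replaced by a higher odd power.

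Much less is known globally. For $s=2k$, Caubergh \cite{Cau} described the bifurcations of the separatrices, and proved that the maximum over $m$ of the number of limit cycles is finite and at least one. To our knowledge, its value was not known for any $k\ge2$. We prove that it is always one. We do so for the wider class
\begin{equation}\label{gen}
\dot x=P(x,y)=y^a-x^b,\qquad \dot y=Q(x,y)=-x^c+my^d .
\end{equation}

\begin{theorem}\label{main}
Let $a>c\ge1$ be odd integers and let $k\ge1$ be an integer. Set
\[
b=k(c+1)+1,\qquad d=k(a+1)+1,\qquad m_0=\prod_{j=1}^k\frac{j(c+1)+1}{j(a+1)+1}.
\]
There is a value $m^*$, with $(b/d)^{k+1}\le m^*<m_0$, for which system \eqref{gen} has the following properties.
\begin{itemize}
\item[(i)] It has a periodic orbit if and only if $m^*<m<m_0$. This orbit is unique, hyperbolic and unstable.
\item[(ii)] It has a polycycle if and only if $m=m^*$. The polycycle joins the two saddles and is repelling.
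\item[(iii)] The origin is an attractor for $m<m_0$ and a repeller for $m\ge m_0$.
\end{itemize}
\end{theorem}

The choice $(a,c)=(3,1)$ gives \eqref{ks} with $s=2k$. The main new assertion is (i); for $c=1$, item (iii) is due to \cite{GGG,ZL}.

It is natural to ask whether the limit cycle is unique in the whole family \eqref{ks}. The answer is negative, and we can say almost exactly where uniqueness fails. For every pair $(k,s)$ there is again a single value $m^*=m^*(k,s)>0$ with a polycycle, see Proposition~\ref{sep}.

\begin{theorem}\label{main2}
There is an absolute constant $C>0$ such that the following holds for system \eqref{ks}.
\begin{itemize}
\item[(i)] For all but finitely many pairs $(k,s)$ with $s>2k$, there is a periodic orbit if and only if $m>m^*$. It is unique, hyperbolic and unstable.
\item[(ii)] If $2k-s\ge\frac12\log k+C$, there is a periodic orbit if and only if $0<m<m^*$. It is unique, hyperbolic and stable.
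\item[(iii)] If $0<2k-s\le\frac12\log k-C$, there are at least two limit cycles for all $m$ in some open interval. In particular, this happens when $s=2k-1$ and $k$ is large.
\end{itemize}
\end{theorem}

Theorem~\ref{main2} is not a full classification. We have not computed $C$, nor the exceptional set in (i), which we expect to be empty. We also prove no upper bound for the number of limit cycles in case (iii).

The proofs in \cite{GGG} use Dulac functions built for the quintic case and checked by computer algebra. The uniqueness criteria of \cite{CGP,HL} for sums of two quasi-homogeneous fields need sign conditions that fail here. We instead cut a periodic orbit where the energy is extremal and compare the resulting arcs, in the spirit of Filippov's transformation for Li\'enard systems \cite{Zh}. The comparison rests on one elementary inequality, Lemma~\ref{key}, which is valid in all degrees.

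Section~\ref{se:pre} contains the facts shared by both theorems. Sections~\ref{se:non} and~\ref{se:uni} treat the systems of Theorem~\ref{main}. Section~\ref{se:est} estimates the characteristic exponents of the periodic orbits of \eqref{ks}, uniformly in $k$, $s$ and $m$. The two theorems are deduced in Section~\ref{se:proofs}.

\section{Preliminary results}\label{se:pre}

In this section $a,b,c,d$ are odd positive integers, and
\[
\alpha=\frac1{c+1},\quad \beta=\frac1{a+1},\quad p=\alpha b,\quad q=\beta d,\quad
n_1=p+\beta-1,\quad n_2=q+\alpha-1 .
\]
We assume $n_1,n_2>0$, that is, $b/a>\beta/\alpha>c/d$. This holds in both theorems. The energy $H=\alpha x^{c+1}+\beta y^{a+1}$ satisfies
\[
\dot H=my^{a+d}-x^{b+c}.
\]
Hence the origin is a global attractor when $m\le0$, and from now on $m>0$. The critical points are then the origin and two opposite saddles. Rescaling $x$, $y$ and the time, we can place the saddles at $\pm(1,1)$ and obtain
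\begin{equation}\label{norm}
\dot x=y^a-x^b,\qquad \dot y=\mu(y^d-x^c),\qquad \mu=m^{n_1/(\alpha\beta(bd-ac))}.
\end{equation}
We keep the names $P,Q$ for the components of any rescaled field.

\subsection{Generalized polar coordinates and stability of the origin}

We use Lyapunov's coordinates \cite{Lia}, $x=H^\alpha\Cs\theta$, $y=H^\beta\Sn\theta$, where
\[
\Cs'=\Sn^a,\qquad \Sn'=-\Cs^c,\qquad \Cs0=0,\qquad \Sn0=\beta^{-\beta}.
\]
Let $4\omega$ be the period of these functions, so that the first quadrant is $0<\theta<\omega$. Put $\tau=\alpha x^{c+1}/H\in[0,1]$. Then $\tau'=\Cs^c\Sn^a$, so $\dd\theta$ is a constant multiple of $\tau^{\alpha-1}(1-\tau)^{\beta-1}|\dd\tau|$. For system \eqref{gen} we have
\begin{equation}\label{W}
\dot\theta=H^{-\alpha-\beta}W,\qquad W=\beta yP-\alpha xQ=H-\beta x^by-\alpha mxy^d,
\end{equation}
and
\begin{equation}\label{polar}
\frac{\dd\log H}{\dd\theta}=\frac HW\Big(mH^{n_2}\Sn^{a+d}\theta-H^{n_1}\Cs^{b+c}\theta\Big).
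\end{equation}
For system \eqref{ks} the next lemma is contained in \cite{GG,GGG}.

\begin{lemma}\label{origin}
The origin is monodromic. It is an attractor if $n_2>n_1$ and a repeller if $n_2<n_1$. In the setting of Theorem~\ref{main}, it is an attractor if $m<m_0$ and a repeller if $m>m_0$.
\end{lemma}

\begin{proof}
Since $W/H\to1$ at the origin, the first two assertions follow from \eqref{W} and \eqref{polar}. In Theorem~\ref{main} we have $n_1=n_2$, and the stability is decided by the mean of $m\Sn^{a+d}-\Cs^{b+c}$ when this mean is not zero. In terms of the Beta function, it is a positive multiple of
\[
m\beta^{-k-1}\mathrm B(\alpha,k+1+\beta)-\alpha^{-k-1}\mathrm B(k+1+\alpha,\beta),
\]
which has the sign of $m-m_0$.
\end{proof}

\subsection{Shape of the periodic orbits}

Let $x_M$ and $y_M$ be the maxima of $|x|$ and $|y|$ on a compact invariant set of \eqref{gen}. They are attained on $P=0$ and on $Q=0$, respectively, so
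\begin{equation}\label{box}
x_M^b\le y_M^a,\qquad my_M^d\le x_M^c .
\end{equation}
Since $bd>ac$, in the coordinates of \eqref{norm} the set lies in the square $[-1,1]^2$.

Thus a periodic orbit $\Gamma$ surrounds the origin and no other critical point. It is symmetric, because $-\Gamma$ is also a periodic orbit around the origin and encloses the same area. The half-axes are transversal to the flow, and so are the open arcs of $Q=0$ and $P=0$ between the origin and the saddles. Hence $\Gamma$ crosses each of them once, and $\Gamma^+=\Gamma\cap\{y\ge0\}$ consists of four consecutive arcs:
\begin{itemize}
\item $\Gamma_0$, in the second quadrant, from $(-x_0,0)$ to $(0,y_0)$;
\item $\Gamma_1$, where $P,Q\ge0$, from $(0,y_0)$ to $(x_1,y_M)$;
\item $\Gamma_2$, where $P\ge0\ge Q$, from $(x_1,y_M)$ to $(x_M,y_1)$;
\item $\Gamma_3$, where $P,Q\le0$, from $(x_M,y_1)$ to $(x_0,0)$.
\end{itemize}
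On $\Gamma^+$ we consider the positive measures
\[
\dd\sigma_1=-P_x\,\dd t,\qquad \dd\sigma_2=Q_y\,\dd t,
\]
and we call $S_1,S_2$ their total masses. They are unchanged by rescaling $x$, $y$ or $t$. The characteristic exponent of $\Gamma$ is $2(S_2-S_1)$.

When $n_1=n_2$, the next lemma also follows from \cite{CGP}.

\begin{lemma}\label{star}
On every periodic orbit, $W>0$.
\end{lemma}

\begin{proof}
By \eqref{W}, $W>0$ on $\Gamma_0$ and on $\Gamma_2$. Differentiation gives
\[
\dot W=(P_x+Q_y)W-n_1x^bQ-n_2my^dP .
\]
So $W\exp(-\int(P_x+Q_y)\,\dd t)$ decreases along $\Gamma_1$ and increases along $\Gamma_3$. It is positive at both ends of $\Gamma_2$, hence on $\Gamma_1$ and $\Gamma_3$.
\end{proof}

\subsection{The polycycle and the return map}

We work with \eqref{norm} and with the transversal segment $\mathcal L=\{(-r,r):0<r<1\}$, parametrized by $r$. For \eqref{ks} with $s=2k$, the uniqueness of $m^*$ in the next result is due to Caubergh \cite{Cau}.

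\begin{proposition}\label{sep}
The unstable separatrix of $(-1,-1)$ and the stable separatrix of $(1,1)$ that start inside the square meet $\mathcal L$, for the first time, at points $r^u(m)$ and $r^s(m)$. There is $m^*>0$ such that $r^u-r^s$ has the sign of $m-m^*$, and there is a polycycle exactly when $m=m^*$. The flow from $\mathcal L$ to $-\mathcal L$ defines an increasing analytic bijection $\pi_m:(0,r^s)\to(0,r^u)$, whose fixed points correspond to the periodic orbits.
\end{proposition}

\begin{proof}
The slopes $\kappa$ of the eigendirections at the saddles solve $\mu=\kappa(a\kappa-b)/(d\kappa-c)$. The stable slope lies in $(0,c/d)$, the unstable one lies in $(b/a,\infty)$, and both increase with $\mu$. Hence the two separatrices start in the part $\mathcal K$ of the square where $P>0$ and $Q>0$.

The flow enters $\mathcal K$ through $P=0$ in the third quadrant and leaves it through $Q=0$ in the first. Since the origin is monodromic, both separatrices reach $\mathcal L$ without leaving $\mathcal K$. In $\mathcal K$ the slope $Q/P$ is positive and proportional to $\mu$. Therefore the continuous functions $r^u$ and $r^s$ are strictly increasing and strictly decreasing, respectively.

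A segment issuing from $(-1,-1)$ with a fixed large slope lies in $\mathcal K$, and $(y^d-x^c)/(y^a-x^b)$ has a positive lower bound on it. For large $\mu$ the unstable separatrix stays above this segment. Thus $r^u\to1$ as $\mu\to\infty$, and symmetrically $r^s\to1$ as $\mu\to0$. This gives $m^*$.

An orbit that starts on $\mathcal L$ with $r<r^s$ runs below the stable separatrix. It must cross $Q=0$ and then $P=0$, and it reaches $-\mathcal L$ between the origin and the unstable separatrix of $(1,1)$. The same argument works backwards in time, so $\pi_m$ is a bijection as stated.

Finally, a polycycle lies in the square, so it is made of the separatrices above and their opposites. They form one when $r^u=r^s$. If $r^u<r^s$, the unstable separatrices cross $\pm\mathcal L$ along the decreasing sequence $\pi_m^j(r^u)$, which avoids $r^s$, so there is no connection. The case $r^u>r^s$ is symmetric.
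\end{proof}

\begin{corollary}\label{glue}
Fix $a,b,c,d$.
\begin{itemize}
\item[(i)] As $m$ varies, there are periodic orbits with both $S_1$ and $S_2$ arbitrarily large.
\item[(ii)] Suppose that $S_2>S_1$ for all periodic orbits and all $m>0$. Then there is at most one periodic orbit, and it exists if and only if $m>m^*$ and the origin is an attractor.
\item[(iii)] Suppose that $S_2<S_1$ for all periodic orbits and all $m>0$. Then there is at most one periodic orbit, and it exists if and only if $0<m<m^*$ and the origin is a repeller.
\end{itemize}
\end{corollary}

\begin{proof}
(i) Fix $0<m_1<m^*<m_2$. For $\vartheta<1$ close to $1$, the continuous function $m\mapsto\pi_m(\vartheta r^s(m))-\vartheta r^s(m)$ is negative at $m_1$ and positive at $m_2$, so it has a zero. As $\vartheta\to1$, the corresponding periodic orbits spend an arbitrarily long time near $(1,1)$.

(ii) The function $\pi_m(r)-r$ has positive derivative at its zeros. So it has at most one zero, and it has one exactly when it is negative near $0$ and positive near $r^s$. For $m\ne m^*$, its sign near $r^s$ is that of $m-m^*$. For $m=m^*$ there is no zero, since a zero would persist for $m<m^*$. The proof of (iii) is the same.
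\end{proof}

\section{Non-existence of limit cycles for $m\le(b/d)^{k+1}$}\label{se:non}

In this section and the next we are under the hypotheses of Theorem~\ref{main}. Thus $p=k+\alpha>q=k+\beta$ and $n_1=n_2=:n$. Put $A=\alpha^{-k-1}$ and $B=m\beta^{-k-1}$, and define the following functions of $\theta$:
\begin{align*}
\psi&=B(1-\tau)^{k+1}-A\tau^{k+1}, & D&=qB(1-\tau)^k-pA\tau^k,\\
M&=A\tau^k+B(1-\tau)^k, & \phi&=\alpha\beta M\Cs\Sn=\beta\Cs^b\Sn+\alpha m\Cs\Sn^d .
\end{align*}
They are $2\omega$-periodic, $\psi$ is even and $\phi$ is odd. Direct computation gives
\begin{equation}\label{ids}
\phi\,\tau'=\tau(1-\tau)M,\qquad \phi'=(n+1)\psi-D .
\end{equation}
On $(0,\omega)$ we have $\phi>0$, and $\psi$ has a single zero $\theta_0$, where it passes from positive to negative.

By Lemma~\ref{star} and \eqref{polar}, a periodic orbit gives a $2\omega$-periodic solution $R=H^{-n}>\max(0,\phi)$ of
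\begin{equation}\label{R}
R'=-\frac{n\psi R}{R-\phi}.
\end{equation}
For $\theta\in[0,\omega]$ write $R_\pm(\theta)=R(\pm\theta)$. Then
\begin{equation}\label{Rpm}
R_\pm'=\mp\frac{n\psi R_\pm}{R_\pm\mp\phi},\qquad R_+(0)=R_-(0)=:R_1,\qquad R_+(\omega)=R_-(\omega)=:R_2 .
\end{equation}
All our arguments compare the intervals $[0,\theta_0]$ and $[\theta_0,\omega]$. We run through both, starting from $\theta_0$, with a suitable common parameter.

\begin{proposition}\label{none}
If $0<m\le(b/d)^{k+1}$, there are no periodic orbits.
\end{proposition}

\begin{proof}
The hypothesis reads $B/A\le(p/q)^{k+1}$. On $(0,\omega)$ let $J=\tau^{-k}/A+(1-\tau)^{-k}/B$. By \eqref{ids}, $J'/J=-k\psi/\phi$. Moreover, $\phi$ is a constant multiple of $J\tau^p(1-\tau)^q$. For $\rho\ge0$ let $\theta_1(\rho)\le\theta_0\le\theta_2(\rho)$ be the solutions of $J=e^{k\rho}J(\theta_0)$, and put $f_i=\phi(\theta_i)$ and $\tau_i=\tau(\theta_i)$.

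We claim that $f_1<f_2$ for $\rho>0$. Write $e^{2z_1}=\tau_2/\tau_1$ and $e^{2z_2}=(1-\tau_1)/(1-\tau_2)$, so that $f_2/f_1=e^{2(pz_1-qz_2)}$. With $F(z)=(\sinh z)^k\sinh kz$ we have
\[
\tau_1^{-k}-\tau_2^{-k}=\frac{2^{k+1}F(z_1)}{(\tau_2-\tau_1)^k},\qquad
(1-\tau_2)^{-k}-(1-\tau_1)^{-k}=\frac{2^{k+1}F(z_2)}{(\tau_2-\tau_1)^k}.
\]
Hence $F(z_2)/F(z_1)=B/A$. The function $F(z)/z^{k+1}$ is strictly increasing. So $qz_2\ge pz_1$ would give $B/A>(z_2/z_1)^{k+1}\ge(p/q)^{k+1}$. This proves the claim.

Suppose there is a periodic orbit. For either sign, the functions $Z_i=R_\pm(\theta_i(\rho))$ satisfy
\[
(\log Z_i)'=\pm\frac{nf_i}{Z_i\mp f_i},\qquad Z_1(0)=Z_2(0),\qquad \lim_{\rho\to\infty}Z_i=R_i .
\]
With the upper sign, $Z_1/Z_2$ decreases wherever it is at least $1$, so $R_1\le R_2$. With the lower sign, the comparison principle gives $Z_1\ge Z_2$. Then $Z_1/Z_2$ is strictly increasing, so $R_1>R_2$. This is a contradiction.
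\end{proof}

\section{Hyperbolicity and instability of the limit cycles for $m>(b/d)^{k+1}$}\label{se:uni}

Throughout this section $m>(b/d)^{k+1}$. On $(0,\omega)\setminus\{\theta_0\}$ we define
\[
\lambda=\frac D\psi,\qquad K=\frac{\phi\,\lambda'}{\psi}.
\]

\begin{lemma}\label{key}
We have $\phi'(\theta_0)<0$. Moreover, if $0<\theta_1<\theta_0<\theta_2<\omega$ and $\lambda(\theta_1)=\lambda(\theta_2)$, then $K(\theta_1)>\max\{0,K(\theta_2)\}$.
\end{lemma}

\begin{proof}
Define $\xi$ and $\eta$ by
\[
e^{2\xi}=\frac{p(1-\tau)}{q\tau},\qquad e^{2\eta}=\frac{qB(1-\tau)^k}{pA\tau^k}.
\]
Then $\eta=k\xi+\eta_0$, where $e^{2\eta_0}=m(d/b)^{k+1}>1$. The functions $D$ and $\psi$ have the signs of $\eta$ and $\xi+\eta$, respectively. Since $\eta_0>0$, we get $\eta>0$ on $(0,\theta_0]$ and $\xi<0$ on $[\theta_0,\omega)$. In particular, $\phi'(\theta_0)=-D(\theta_0)<0$.

Put $N=p+q$ and $\Delta=p-q\in(0,N)$. From $\lambda=(p+qe^{2\xi})(e^{2\eta}-1)/(e^{2\xi+2\eta}-1)$ we obtain
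\[
\lambda=\frac{(N\cosh\xi-\Delta\sinh\xi)\sinh\eta}{\sinh(\xi+\eta)},\qquad
N-\lambda=\frac{(N\cosh\eta+\Delta\sinh\eta)\sinh\xi}{\sinh(\xi+\eta)} .
\]
Thus $\lambda(\theta_1)>0$ and $\lambda(\theta_2)<N$, so their common value $\lambda$ lies in $(0,N)$. Let a subscript $i$ denote the value at $\theta_i$. The same formulas now show that $\xi_1,\eta_1>0$ and $\xi_2,\eta_2<0$.

Let $v=\coth\xi$ and $u=\coth\eta$. Then $\lambda=(Nv-\Delta)/(u+v)$, that is,
\begin{equation}\label{line}
\lambda u=(N-\lambda)v-\Delta .
\end{equation}
Differentiating, we get
\[
\frac{\dd\lambda}{\dd\xi}=-\frac{T}{u+v},\qquad T=(N-\lambda)(v^2-1)-k\lambda(u^2-1).
\]
By \eqref{ids}, $\phi\,\xi'=-M/2$. Also $2pqM/D=Nu+\Delta=(N-\lambda)(u+v)$. Therefore
\[
K=\frac{\lambda(N-\lambda)}{4pq}\,T ,
\]
and we have to prove that $T_1>0$ and $T_1>T_2$.

By \eqref{line}, $N-\lambda>\lambda u_1/v_1$. Since $\eta_1>k\xi_1$ and $k\ge1$,
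\[
T_1>2\lambda u_1\Big(\frac1{\sinh2\xi_1}-\frac k{\sinh2\eta_1}\Big)>0 .
\]
Using \eqref{line} again,
\[
T_1-T_2=-(N-\lambda)(v_1-v_2)(e_1+e_2),\qquad e_i=ku_i-v_i .
\]
As $v_1>0>v_2$, it remains to show that $e_1+e_2<0$. The function $E(z)=k\coth kz-\coth z$ is non-negative and non-decreasing for $z>0$, because $E(0^+)=0$ and $\sinh kz\ge k\sinh z$. From $\eta_1>k\xi_1$ and $|\eta_2|<k|\xi_2|$ we get
\[
e_1<E(\xi_1),\qquad -e_2>E(|\xi_2|)\ge0 .
\]
This settles the cases $e_1\le0$ and $\xi_1\le|\xi_2|$. In the remaining case, $e_1>0$ and $v_1+v_2<0$. By \eqref{line}, $e_i=Lv_i-k\Delta/\lambda$, where $L=k(N-\lambda)/\lambda-1$. So $e_1>0$ forces $L>0$, and again $e_1+e_2<0$.
\end{proof}

Lemma~\ref{key} yields a comparison principle that allows many choices of the common parameter.

\begin{lemma}\label{comp}
Let $\theta_1:[0,L_1]\to[0,\theta_0]$ and $\theta_2:[0,L_2]\to[\theta_0,\omega]$ be homeomorphisms, of class $C^1$ on the open intervals, with $\theta_1(0)=\theta_2(0)=\theta_0$. Let $\gamma\ge1$, $f_1=\gamma\,\phi(\theta_1)$ and $f_2=\phi(\theta_2)$. Assume that
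\[
\frac{\psi(\theta_i)}{\phi(\theta_i)}\,\theta_i'(\rho)=-w(\rho,f_i(\rho))<0\qquad(0<\rho<L_i,\ i=1,2),
\]
where $w(\rho,f)$ is $C^1$ for $\rho,f>0$ and non-increasing in $f$. If $L_1>L_2$, then $f_1>f_2$ on $(0,L_2]$.
\end{lemma}

\begin{proof}
Put $\lambda_i=\lambda(\theta_i)$. By \eqref{ids},
\[
f_i'=(\lambda_i-n-1)f_i\,w(\rho,f_i),\qquad \lambda_i'=-K(\theta_i)\,w(\rho,f_i).
\]
Let $g=f_1-f_2$ and $h=\lambda_1-\lambda_2$. On $(0,L_2)$ we have
\begin{equation}\label{lin}
g'=f_1w(\rho,f_1)\,h+\zeta(\rho)\,g
\end{equation}
for some continuous $\zeta$. If $h=0$ and $g\le0$ at a point, then $w(\rho,f_1)\ge w(\rho,f_2)>0$ there, and Lemma~\ref{key} gives $h'<0$.

Since $\phi'(\theta_0)<0$, we have $g>0$ for small $\rho>0$. Also $g(L_2)=f_1(L_2)>0$. Suppose that $g$ has a first zero $\rho_0\in(0,L_2)$. Then $g'(\rho_0)\le0$, so $h(\rho_0)\le0$, and hence $h<0$ immediately after $\rho_0$. By \eqref{lin}, $g$ is negative as long as $h$ stays negative. So $h$ cannot return to zero, since it would have to do so with $h'<0$. Thus $g<0$ on $(\rho_0,L_2)$, which contradicts $g(L_2)>0$.
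\end{proof}

\begin{proposition}\label{hyp}
For $m>(b/d)^{k+1}$, every periodic orbit is hyperbolic and unstable.
\end{proposition}

\begin{proof}
By the variational equation of \eqref{R}, the characteristic exponent of the orbit is $2(\chi_+-\chi_-)$, where
\[
\chi_\pm=\int_0^\omega\frac{n\psi\phi}{(R_\pm\mp\phi)^2}\,\dd\theta .
\]
Let $I=\int_0^\omega n\psi\phi\,\dd\theta$. We will prove that
\begin{equation}\label{goal}
\chi_-\le\frac{\max(I,0)}{R_1^2}<\chi_+ .
\end{equation}

We first introduce two parametrizations. For $j\in\{0,1\}$ and $\gamma\ge1$, define $\theta_1(\rho)$ and $\theta_2(\rho)$ by
\[
\rho=\gamma^{j+1}\int_{\theta_1}^{\theta_0}n\psi\phi^j\,\dd\theta,\qquad
\rho=\int_{\theta_0}^{\theta_2}n|\psi|\phi^j\,\dd\theta .
\]
They satisfy the differential condition of Lemma~\ref{comp} with $w=1/(nf^{j+1})$. Take the least $\gamma\ge1$ for which $L_1\ge L_2$. Applying the lemma to larger values of $\gamma$ and passing to the limit, we get $f_1\ge f_2$ on $[0,L_2]$. The inequality is strict for small $\rho>0$, because $\phi'(\theta_0)<0$. By \eqref{Rpm}, for either sign, $Z_1=\gamma R_\pm(\theta_1)$ and $Z_2=R_\pm(\theta_2)$ satisfy
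\begin{equation}\label{Z}
Z_i'=\pm\frac{Z_i}{f_i^{\,j}(Z_i\mp f_i)},\quad Z_1(0)=\gamma Z_2(0),\quad Z_1(L_1)=\gamma R_1,\quad Z_2(L_2)=R_2 .
\end{equation}

\emph{Step 1: $R_1>R_2$.} Take $j=0$. If $\gamma=1$, we use the upper sign in \eqref{Z}. Then
\[
(Z_1-Z_2)'=\frac{Z_2(f_1-f_2)-f_2(Z_1-Z_2)}{(Z_1-f_1)(Z_2-f_2)},
\]
so $Z_1(L_2)>Z_2(L_2)$. Since $Z_1$ increases, $R_1>R_2$. If $\gamma>1$, then $L_1=L_2$ and we use the lower sign. The derivative of $\log(Z_1/Z_2)$ is $(Z_2+f_2)^{-1}-(Z_1+f_1)^{-1}$, which is positive while $Z_1>Z_2$. Hence $Z_1/Z_2$ increases strictly from $\gamma$ to $\gamma R_1/R_2$.

\emph{Step 2: the bound for $\chi_-$.} Take $j=1$ and the lower sign. Now $L_1-L_2=\max(I,0)$. The right-hand side of the equation in \eqref{Z} increases with $f_i$, so $Z_1\ge Z_2$ on $[0,L_2]$. Moreover $Z_1$ decreases, so $Z_1\ge R_1$. Therefore
\[
\chi_-=\int_0^{L_1}\frac{\dd\rho}{(Z_1+f_1)^2}-\int_0^{L_2}\frac{\dd\rho}{(Z_2+f_2)^2}\le\frac{L_1-L_2}{R_1^2}.
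\]

\emph{Step 3: the bound for $\chi_+$.} The function $R_+$ decreases on $[0,\theta_0]$ and increases on $[\theta_0,\omega]$. Let $R_0=R_+(\theta_0)$, and now parametrize both intervals by $\rho=R_+-R_0$. Lemma~\ref{comp} applies with
\[
\gamma=1,\qquad w=\frac1n\Big(\frac1f-\frac1{R_0+\rho}\Big),\qquad L_i=R_i-R_0,
\]
since $L_1>L_2$ by Step 1. Regard $f_1$ and $f_2$ as functions of $R=R_0+\rho$, and extend $f_2$ by zero to $[R_2,R_1]$. Then $0\le f_2<f_1<R$ on $(R_0,R_1)$. Using $n\psi\,\dd\theta=-(R-\phi)\,\dd R/R$, we find
\[
\chi_+=\int_{R_0}^{R_1}\frac{f_1-f_2}{(R-f_1)(R-f_2)}\,\dd R,\qquad
I=\int_{R_0}^{R_1}(f_1-f_2)\Big(1-\frac{f_1+f_2}R\Big)\dd R .
\]
Thus $R_1^2\chi_+>\int_{R_0}^{R_1}(f_1-f_2)\,\dd R>\max(I,0)$, which completes the proof of \eqref{goal}.
\end{proof}

\section{Estimates of the characteristic exponent for general $k$ and $s$}\label{se:est}

We now consider system \eqref{ks}, for which
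\[
\alpha=\tfrac12,\quad \beta=\tfrac14,\quad p=k+\tfrac12,\quad q=\tfrac s2+\tfrac14,\quad n_2-n_1=\tfrac12(s-2k).
\]
Given a periodic orbit, set
\[
\Lambda_1=\log\big(1+\min(S_1,p)\big),\qquad \Lambda_2=\log\big(1+\min(S_2,q)\big),
\]
and let $\langle\,\cdot\,\rangle_i$ denote the mean over $\Gamma^+$ with respect to $\sigma_i$. In the next proposition and its proof, the constants implied by $O$, $\lesssim$ and $\asymp$ are absolute.

\begin{proposition}\label{est}
For all $k,s\ge1$ and $m>0$, every periodic orbit of \eqref{ks} satisfies
\[
\log\frac{S_2}{S_1}=\log\frac qp+\frac{3\Lambda_1}{4p}-\frac{\Lambda_2}{2q}+O\Big(\frac1p+\frac1q\Big).
\]
\end{proposition}

\begin{proof}
Rescale so that $x_M=y_M=1$. By \eqref{box}, the system becomes
\[
\dot x=P=y^a-\varepsilon x^b,\qquad \dot y=\nu(G-x^c),\qquad G=\delta y^d,
\]
with $\nu>0$, $0<\varepsilon,\delta\le1$ and $\delta=x_1^c$. The change $(x,y,t)\mapsto(y,x,-\nu t)$ preserves this form. It exchanges $(a,b,\varepsilon,\sigma_1)$ with $(c,d,\delta,\sigma_2)$ and replaces $\nu$ by $1/\nu$. In Steps 1--4 we only use that $\{a,c\}=\{1,3\}$ and $b,d\ge3$, so each estimate has a symmetric counterpart.

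Along $\Gamma^+$ we have $\dd\sigma_2=\dd G/(G-x^c)$. On $\Gamma_0\cup\Gamma_1\cup\Gamma_2$ we can use $x$ as parameter, and
\begin{equation}\label{dx}
\frac{\dd\sigma_2}{\dd x}=d\cdot UG,\qquad \frac{\dd\log G}{\dd x}=d\cdot U(G-x^c),\qquad U=\frac\nu{yP}.
\end{equation}
Put $l=d^{-\alpha}$, $z=x_1/l$ and $G_0=\delta y_0^d$. Note that $l^{c+1}d=1$ and $l\le3^{-1/4}<0.77$.

\emph{Step 1: $\nu\asymp x_0\asymp y_0\asymp1$.} On $\Gamma_1$ we have $y^d\ge x^c$. Hence $y^a\ge x$ and $P\ge y^a(1-x^2)$, so
\[
y^a\frac{\dd y}{\dd x}\le\nu\,\frac{G-x^c}{1-x^2}\le2\nu .
\]
The bound $y^a\,\dd y/\dd x\le2\nu$ also holds on $\Gamma_0$, where $P\ge y^a$. Integrating over both arcs gives $\beta\le4\nu$. By symmetry, $\nu\asymp1$.

Suppose that $y_0\le1/4$. On the part of $\Gamma_1$ where $y\le2y_0$, we have $x\le(2y_0)^{d/c}\le1/2$ and $\dd y/\dd x\lesssim y^{d-a}$. Hence $y_0\lesssim(2y_0)^{d-a+d/c}\le(2y_0)^3$. So $y_0\asymp1$ in all cases, and by symmetry $x_0\asymp1$.

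Let $\Gamma^*$ be the subarc of $\Gamma^+$ that goes from the point of $\Gamma_0$ where $G=G_0/2$ to the point of $\Gamma_2\cup\Gamma_3$ where $G=\delta/2$. Call $x'$ and $x''$ the abscissas of these two points. On $\Gamma^*\cap(\Gamma_2\cup\Gamma_3)$ we have $y^a\ge y^d\ge1/2>0.77^3$. So $\Gamma^*\cap\{x\le0.77\}$ does not meet $\Gamma_3$, and the bounds above give
\begin{equation}\label{U}
U\gtrsim1\ \text{ on }\Gamma_0\cup\Gamma_1\cup\Gamma_2,\qquad U\asymp1\ \text{ on }\Gamma^*\cap\{x\le0.77\}.
\end{equation}

\emph{Step 2: $G_0\asymp x_2^c$, where $x_2=\min(x_1,l)$.} On $\Gamma_1$, $G$ is an increasing function of $x$ and $x^c\le G\le\delta$. Suppose that $x_1>2l$ and $G(l)>2(2l)^c$. Then $G-x^c\ge G/2$ on $[l,2l]$. By \eqref{dx}, $-(1/G)'\gtrsim d$ there, and so $1/G(l)\gtrsim ld=l^{-c}$. Thus $G(x_2)\asymp x_2^c$ in all cases. By \eqref{dx} and \eqref{U}, $\log G$ varies by $O(1)$ on $[0,x_2]$. This proves the claim, and it follows that
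\begin{equation}\label{y0}
\log(\delta/G_0)=c\log(1+z)+O(1).
\end{equation}

\emph{Step 3: $|G-x^c|\gtrsim l^c$ on $\Gamma^+\setminus\Gamma^*$.} We treat each arc in turn.
\begin{itemize}
\item On $\Gamma_0$, integrating \eqref{dx} over $[x',0]$ gives $1\lesssim|x'|(l^c+|x'|^c)\,d$. Hence $|x'|\gtrsim l$, which suffices.
\item On $\Gamma_2\setminus\Gamma^*$ we have $x\ge x''$ and $x^c-G\ge x^c/2$. If this set is not empty, then either $x''>0.77$, or integrating \eqref{dx} over $[x_1,x'']$ gives $1\lesssim(x'')^{c+1}d$. In both cases $x''\gtrsim l$.
\item On $\Gamma_3\setminus\Gamma^*$ we have $x\ge x_0\gtrsim1$ and $x^c\ge y^{ac/b}\ge y$. Hence $G/x^c\le y^{d-1}\le2^{-2/3}$.
\end{itemize}
Therefore $\dd\sigma_2\lesssim l^{-c}|\dd G|$ outside $\Gamma^*$. Since $\delta/l^c=z^c$, and $\dd\sigma_2\le\dd G/G$ on $\Gamma_0$, we obtain
\begin{equation}\label{tails}
\int_{\Gamma^+\setminus\Gamma^*}\Big(1+\log\frac\delta G\Big)\dd\sigma_2\lesssim z^c,\qquad \sigma_2(\Gamma_0)\lesssim\frac{G_0}{l^c}+1\lesssim1 .
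\end{equation}

\emph{Step 4: mass and distribution of $\sigma_2$.} By \eqref{dx} and \eqref{U}, we have $\sigma_2(\Gamma_1)\gtrsim z^{c+1}$ and $\sigma_2(\Gamma_0\cap\Gamma^*)\gtrsim G_0ld\asymp\min(z,1)^c$. So
\begin{equation}\label{lower}
S_2\gtrsim z^c+z^{c+1}.
\end{equation}
Conversely, suppose that $x_1\le1/2$. The part of $\Gamma^*$ with $0\le x\le3x_1/2$ has mass $\lesssim\delta x_1d=z^{c+1}$. The part with $x\ge3x_1/2$ has mass $O(1)$, because $x^c-G\ge\delta/2$ there. With \eqref{tails}, this gives $S_2\lesssim1+z^{c+1}$.

We always have $z^{c+1}=x_1^{c+1}d\lesssim q$, and $z^{c+1}\asymp q$ if $x_1\ge1/2$. Hence in all cases $\Lambda_2=(c+1)\log(1+z)+O(1)$. Since $\log y^{a+1}=-q^{-1}\log(\delta/G)$, formula \eqref{y0} becomes
\begin{equation}\label{y00}
\log y_0^{a+1}=-\frac{(1-\alpha)\Lambda_2}q+O\Big(\frac1q\Big).
\end{equation}

Next we check that $\int\log(\delta/G)\,\dd\sigma_2\lesssim S_2$, using \eqref{lower} on each piece of $\Gamma^+$.
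\begin{itemize}
\item Outside $\Gamma^*$ this follows from \eqref{tails}.
\item On $\Gamma_0\cap\Gamma^*$ the integrand is $\lesssim1+\log(1+z)$, and the mass is $\lesssim\min(S_2,1)$.
\item On $\Gamma_1\cap\{x\le x_1/2\}$ we use $G\log(\delta/G)\le\delta$, so the integral is $\lesssim\delta x_1d=z^{c+1}$.
\item On the rest of $\Gamma^*$ we have $G\ge\delta/8$.
\end{itemize}
By Jensen's inequality and $y\le1$, we conclude that
\begin{equation}\label{mean}
\log\langle y^{a+1}\rangle_2=O(1/q).
\end{equation}

\emph{Step 5: the energy balance.} Along the orbit,
\[
\dd\big(\alpha\nu x^{c+1}+\beta y^{a+1}\big)=\frac{\beta y^{a+1}}q\,\dd\sigma_2-\frac{\alpha\nu x^{c+1}}p\,\dd\sigma_1 .
\]
Integrate this over $\Gamma_0$, where both measures have mass $O(1)$. We get $\beta y_0^{a+1}-\alpha\nu x_0^{c+1}=O(1/p+1/q)$. By Step 1, \eqref{y00} and its symmetric counterpart,
\[
\log\frac{\alpha\nu}\beta=\frac{(1-\beta)\Lambda_1}p-\frac{(1-\alpha)\Lambda_2}q+O\Big(\frac1p+\frac1q\Big).
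\]
Integrating over all of $\Gamma^+$ gives instead
\[
\frac{S_2}{S_1}=\frac qp\cdot\frac{\alpha\nu}\beta\cdot\frac{\langle x^{c+1}\rangle_1}{\langle y^{a+1}\rangle_2}.
\]
The result follows from \eqref{mean} and its symmetric counterpart.
\end{proof}

When $S_1$ and $S_2$ stay bounded we need a finer estimate.

\begin{lemma}\label{limit}
Consider a sequence of periodic orbits of systems \eqref{ks} along which $k\to\infty$, while $q-p$, $S_1$ and $S_2$ remain bounded. Then $p\log(S_2/S_1)\ge q-p-o(1)$.
\end{lemma}

\begin{proof}
We use the original coordinates, and the implied constants may now depend on the sequence. Along each orbit,
\begin{equation}\label{logH}
\dd\log H=\frac{1-\tau}q\,\dd\sigma_2-\frac\tau p\,\dd\sigma_1 .
\end{equation}
Hence $\log H$ oscillates by $O(1/k)$, and
\begin{equation}\label{ratio}
\frac{S_2}{S_1}=\frac qp\cdot\frac{1-\langle1-\tau\rangle_1}{1-\langle\tau\rangle_2}.
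\end{equation}

Write $|\alpha mxy^d|/H=C_2H^{n_2}\tau^\alpha(1-\tau)^q$, where $C_2$ depends only on the system. Since $\dot\tau=\tau(1-\tau)W/(\alpha\beta xy)$, we have
\[
\dd\sigma_2=qC_2H^{n_2}\,\frac HW\,\tau^{\alpha-1}(1-\tau)^{q-1}|\dd\tau| .
\]
In the first quadrant $0<W\le H$, and integrating there gives $C_2H^{n_2}=O(q^{\alpha-1})$ on the orbit. As $\tau^\alpha(1-\tau)^q\le q^{-\alpha}$, we get $mxy^d/H=O(1/k)$. In the same way $x^by/H=O(1/k)$. So $W/H\to1$ uniformly.

Parametrize $\Gamma^+$ by $u\in[0,1]$, with $\dd u$ proportional to $\tau^{\alpha-1}(1-\tau)^{q-1}|\dd\tau|$. Then $\dd\sigma_2=S_2h(u)\,\dd u$, where $\int_0^1h=1$ and $h$ is a constant multiple of $H^{n_2}(1+o(1))$. In particular, $h$ is uniformly bounded.

By construction, $\tau$ is the quantile of order $|2u-1|$ of the Beta law with parameters $(\alpha,q)$. After multiplication by $q$, this law has bounded second moment and converges to the Gamma law of shape $\alpha$. If $g_\alpha$ is the quantile function of the latter, then $q\tau\to g_\alpha(|2u-1|)$ in $L^1(0,1)$. In particular $\langle\tau\rangle_2=O(1/k)$, and symmetrically $\langle1-\tau\rangle_1=O(1/k)$. By \eqref{ratio}, $S_2/S_1\to1$. It is enough to argue along subsequences, so we may assume that $S_1,S_2\to S\ge0$.

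The set $\{\tau\le1/2\}$ is an interval of values of $u$. Its length tends to $1$ and its $\sigma_1$-mass tends to $0$. On this interval, \eqref{logH} gives
\[
h(u)=\mathrm{const}\cdot\exp\Big(S_2\int_0^uh\Big)\,(1+o(1)).
\]
Apply the Arzel\`a--Ascoli theorem to the primitives of $h$. It follows that $h$ converges pointwise on $(0,1)$ to the unique solution $h_S$ of $h'=Sh^2$ with integral $1$. Therefore
\[
q\langle\tau\rangle_2\to\int_0^1g_{1/2}(|2u-1|)\,h_S(u)\,\dd u .
\]
The same argument, with $x$ and $y$ exchanged and the time reversed, gives
\[
p\langle1-\tau\rangle_1\to\int_0^1g_{1/4}(|2u-1|)\,h_S(u)\,\dd u .
\]
A Gamma variable of shape $1/2$ is the sum of two independent ones of shape $1/4$, so $g_{1/2}\ge g_{1/4}$. The lemma now follows from \eqref{ratio}.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{main2}}\label{se:proofs}

\begin{proof}[Proof of Theorem~\ref{main}]
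Let $m^*$ be given by Proposition~\ref{sep}, and let $\mathcal M$ be the set of values of $m$ for which there is a periodic orbit. By Propositions~\ref{none} and~\ref{hyp}, all periodic orbits are hyperbolic and unstable, so $\mathcal M$ is open. By Corollary~\ref{glue} and Lemma~\ref{origin}, the periodic orbit is unique, $\mathcal M$ is not empty, and $(m^*,m_0)\subset\mathcal M\subset(m^*,m_0]$. Hence $m^*<m_0$ and $\mathcal M=(m^*,m_0)$. Proposition~\ref{none} then gives $m^*\ge(b/d)^{k+1}$.

At $m=m^*$ and at $m=m_0$, the function $\pi_m(r)-r$ has no zeros. At $m^*$ it is negative near $0$, hence everywhere, so the polycycle is repelling. At $m_0$ it is positive near $r^s$, hence everywhere, so the origin is a repeller.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
(i) Let $s>2k$, so that $q-p\ge1/4$. Suppose that some periodic orbit has $S_2\le S_1$. Then $\Lambda_2\le\Lambda_1+\log(q/p)$, and Proposition~\ref{est} gives
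\[
\frac p2\log\frac qp+\frac{\Lambda_1}4=O(1).
\]
So $q-p$ and $\Lambda_1$ are bounded by an absolute constant. If this happened for infinitely many pairs $(k,s)$, we would get a sequence of orbits with $k\to\infty$ and with $q-p$ and $S_2\le S_1$ bounded. This contradicts Lemma~\ref{limit}. Hence Corollary~\ref{glue}(ii) applies to all but finitely many pairs. The origin is an attractor by Lemma~\ref{origin}, and (i) follows.

(ii) Let $s<2k$, so that $p>q$. Suppose that some periodic orbit has $S_2\ge S_1$. Then $\Lambda_1\le\Lambda_2+\log(p/q)$. With $X=q\log(p/q)$, Proposition~\ref{est} gives
\[
\Big(1-\frac3{4p}\Big)X\le\frac14\log(1+q)+O(1).
\]
Since $p\ge3/2$, we have $X=O(\log(2+q))$. Therefore $X/p=O(1)$ and $p-q=q(e^{X/q}-1)=X+O(1)$. It follows that
\[
2k-s=2(p-q)-\tfrac12\le\tfrac12\log k+O(1).
\]
For $C$ large this is excluded by the hypothesis, so Corollary~\ref{glue}(iii) applies. The origin is a repeller for $m>0$ by Lemma~\ref{origin}, and (ii) follows.

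(iii) Let $0<2k-s\le\frac12\log k-C$. By Corollary~\ref{glue}(i), for some $m>0$ there is a periodic orbit with $S_1\ge p$ and $S_2\ge q$. For this orbit, Proposition~\ref{est} gives
\[
p\log\frac{S_2}{S_1}=\frac14\log k-\frac{2k-s}2+O(1),
\]
which is positive if $C$ is large. So $\pi_m(r)-r$ has a zero with positive derivative. It is also positive near $r=0$, because the origin is a repeller. Thus it takes the signs $+,-,+$ at three increasing values of $r$, and the same is true for all nearby $m$. Being analytic, it has at least two isolated zeros, and these give two limit cycles.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Cau} M. Caubergh, \emph{Bifurcation of the separatrix skeleton in some 1-parameter families of planar vector fields}, J. Differential Equations \textbf{259} (2015), 989--1013.

\bibitem{CGP} B. Coll, A. Gasull and R. Prohens, \emph{Differential equations defined by the sum of two quasi-homogeneous vector fields}, Canad. J. Math. \textbf{49} (1997), 212--231.

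\bibitem{GG} M. Galeotti and F. Gori, \emph{Bifurcations and limit cycles in a family of planar polynomial dynamical systems}, Rend. Sem. Mat. Univ. Politec. Torino \textbf{46} (1988), 31--58.

\bibitem{GGG} J. D. Garc\'{\i}a-Salda\~na, A. Gasull and H. Giacomini, \emph{Bifurcation diagram and stability for a one-parameter family of planar vector fields}, J. Math. Anal. Appl. \textbf{413} (2014), 321--342; arXiv:1304.2163.

\bibitem{HL} J. Huang and H. Liang, \emph{Limit cycles of planar system defined by the sum of two quasi-homogeneous vector fields}, arXiv:1708.07959.

\bibitem{Lia} A. M. Lyapunov, \emph{Stability of Motion}, Academic Press, New York, 1966.

\bibitem{Zh} Z. Zhang, T. Ding, W. Huang and Z. Dong, \emph{Qualitative Theory of Differential Equations}, Transl. Math. Monogr. \textbf{101}, Amer. Math. Soc., Providence, 1992.

\bibitem{ZL} Z. Zhuang and C. Liu, \emph{Stability for a family of planar systems with nilpotent critical points}, arXiv:2406.02226.

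\end{thebibliography}

\end{document}
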